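# Root-exponential convergence of a patch-test consistent atomistic coupling, and optimal energy estimates for G23

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dedner, Ortner and Wu proved that the P2–G23 atomistic-to-continuum coupling with $N$ unknowns has strain error $O(N^{-5/4})$ and energy error $O(N^{-7/4})$, assuming that the coupling is stable. We construct an energy-based, patch-test consistent scheme for finite-range many-body potentials in any dimension $d\ge2$. It is stable whenever the atomistic solution is. For analytic potentials both errors are $O(\exp(-cN^{1/(d+1)}))$, where $N$ counts unknowns and site-energy evaluations. For G23 itself we improve the energy error to $O(N^{-2})$ and show that this is optimal. We also prove that an interface penalty removes the stability assumption, even at corners.

## 1. The problem and previous results

After a linear change of variables, a Bravais lattice is $\mathbb Z^d$. Let $d\ge 2$, and let $\mathcal R\subset\mathbb Z^d\setminus\{0\}$ be finite and contain $e_1,\dots,e_d$. Except when discussing G23, $|\ell|$ is the maximum norm of a site. Put $s=\max_{\rho\in\mathcal R}|\rho|$. For $u:\mathbb Z^d\to\mathbb R^m$ set
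$$D_\rho u(\ell)=u(\ell+\rho)-u(\ell),\qquad Du=(D_\rho u)_{\rho\in\mathcal R}.$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ product and norm, and $\|\cdot\|_X$ for the $\ell^2(X)$ norm. Let $\mathcal H$ be the space of $u$ with $\|Du\|<\infty$, modulo constants. Finitely supported functions are dense in $\mathcal H$ [2].

The site potential is $V\in C^r((\mathbb R^m)^{\mathcal R})$, with $r\ge3$ and $V(0)=0$. The defect is a $C^r$ function $f$ of finitely many values of $u$, invariant under addition of constants. The energy is
$$E(u)=\sum_\ell\big[V(Du(\ell))-\nabla V(0)\cdot Du(\ell)\big]-f(u).$$
The linear term sums to zero for finitely supported $u$. We assume throughout:

**(A1)** $\bar u\in\mathcal H$ satisfies $\delta E(\bar u)=0$ and $\delta^2E(\bar u)[v,v]\ge\gamma\|Dv\|^2$ for all $v\in\mathcal H$, with $\gamma>0$.

This is (A1) of [1], with the Hessian of $f$ included when $f$ is nonlinear. Constants $C,c>0$ are independent of the discretisation parameter $K$ below.

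The best previous results known to me are the following.

* Dedner, Ortner and Wu [1] treat the G23 coupling of [3] on the triangular lattice, with nearest-neighbour interactions and $r\ge5$. They obtain the rates $N^{-5/4}$ and $N^{-7/4}$ under an additional stability assumption (A2). They leave open the optimal energy estimate, stabilisation at corners, and the construction of a higher-order coupling.
* Ortner, Shapeev and Zhang [4] show that no coupling in a wide class of geometric reconstruction methods is universally stable. They study stabilisation for flat interfaces in the scalar case.
* Ortner and Zhang [5] derive formally the strain rate $N^{-1/2-2/d}$ for P2 blending with ghost force correction. Lu, Wang and Wang [6] find that a higher-order continuum model improves force-based blending but not energy-based blending.
* The fastest rates come from multipole boundary conditions, due to Braun, Hudson and Ortner [7] and Braun, Ortner, Wang and Zhang [8]. The strain error is $O(N^{-1/2-q/d}\log^{q+1}N)$ for each fixed $q$. Their smoothness hypothesis requires $q\le d(r-2)$, and for $q>d$ continuum correctors on an unbounded domain must be supplied.

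All these rates are algebraic.

## 2. New results

### 2.1 An $hp$ scheme

Fix an integer $K>2s$ and put
$$p=\lceil K^{d/(d+1)}\rceil,\qquad K_k=2^kK,\qquad \Lambda_k=[-K_k,K_k)^d\cap\mathbb Z^d.$$
For $0\le k\le p$, the shell $\Lambda_{k+1}\setminus\Lambda_k$ consists of $4^d-2^d$ lattice cubes of side $K_k$. These are the *elements of level $k$*. Let $\mathbb Q_p$ denote the polynomials of degree at most $p$ in each variable.

**Space.** $U_h$ consists of the lattice functions that are arbitrary on $\Lambda_0$, lie in $\mathbb Q_p$ on each element of level $k<p$, and vanish outside $\Lambda_p$. No matching condition is imposed between elements.

**Cells.** Each site of $\Lambda_1$ is a cell. For $1\le k\le p$, cut $\Lambda_{k+1}\setminus\Lambda_k$ into cubes of side $K_{k-1}$. Split each side of such a cube into its first $s$ points and last $s$ points, taken as singletons, and the remaining interval. The products of these pieces are cells.

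**Weights.** On each integer interval choose nonnegative weights, at most $2p+1$ of them nonzero, that sum all polynomials of degree at most $2p$ exactly (see Lemma 3). On each cell let $w$ be the tensor product of these rules. Thus $w=1$ on $\Lambda_1$. Put $w=0$ outside $\Lambda_{p+1}$, and define
$$E_h(v)=\sum_\ell w_\ell V(Dv(\ell))-f(v),\qquad N=\dim U_h+\#\operatorname{supp}w .$$
Then $K^d\le N\le C(K^d+p^{d+1})\le CK^d$. The space and the weights do not depend on $V$ or $f$.

**Theorem 1.** *The scheme passes the energy and force patch tests. At every homogeneous deformation of the defect-free lattice, its Hessian equals the atomistic Hessian on $U_h$.*

*Under (A1) and for $K$ large, $E_h$ has a strict local minimiser $u_h\in U_h$, with stability constant at least $\gamma-o(1)$, such that:*

*(a) If $V$ is real analytic near $0$, then*
$$\|Du_h-D\bar u\|+|E_h(u_h)-E(\bar u)|\le C\exp\big(-cN^{1/(d+1)}\big).$$

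*(b) If $V$ is only $C^r$, then*
$$\|Du_h-D\bar u\|=o(N^{3/2-r}),\qquad |E_h(u_h)-E(\bar u)|=o(N^{1-r}).$$

Part (a) is faster than every rate in §1, and it covers the potential used in the experiments of [1]. With the smoothness $r=5$ assumed in [1], part (b) gives $o(N^{-7/2})$ and $o(N^{-4})$. The strain exponent in (b) is the best one permitted in [7, 8], here without logarithms, Green's functions or correctors.

The far field uses $V$ itself rather than its Cauchy–Born density. The obstructions in [1, 4] therefore do not apply.

### 2.2 The G23 scheme

We recall the setting of [1]. The lattice is triangular, with nearest-neighbour directions $a_j$, $j\in\mathbb Z/6$, and $D_j=D_{a_j}$. The potential $V\in C^5$ has bounded second and third derivatives and is point symmetric: $V((-g_{j+3})_j)=V(g)$.

The sites are split into an atomistic set $\mathcal A$, its outer neighbours $\mathcal I$, and the rest $\mathcal C$. Assumption **(A0)** says that each site of $\mathcal I$ has exactly two neighbours in $\mathcal I$ and at least one in $\mathcal C$. As in the rate computation of [1], $\mathcal A$ contains all sites with $|\ell|<K$, lies in $\{|\ell|\le CK\}$, and $\#\mathcal I\le CK$.

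Let $\Omega_\ell$ be the Voronoi cells, $\Omega^c=\bigcup_{\ell\in\mathcal C}\Omega_\ell$, and $W(F)=V((Fa_j)_j)/|\Omega_0|$. Put
$$J_j=D_{j-1}+D_{j+1}-D_j=-D_{j-1}D_{j+1},\qquad J=(J_j)_j.$$
At a site $\ell$, let $\tilde D_j=D_j+\frac13J_j$ if $\ell+a_j\in\mathcal C$, and $\tilde D_j=D_j$ otherwise. The G23 energy is
$$E^{\rm g}(u)=\sum_{\mathcal A}V(Du)+\sum_{\mathcal I}V(\tilde Du)+\int_{\Omega^c}W(\nabla u)\,dx-f(u).$$

The space $U_h^{\rm g}$ consists of continuous functions that vanish outside a domain of radius $R\asymp K^{5/2}$. They are affine on the lattice triangles meeting $\mathcal A\cup\mathcal I$. Elsewhere they are piecewise quadratic on a shape-regular mesh of size $h(x)\asymp(|x|/K)^\beta$, with $1<\beta<3/2$. Here $N\asymp K^2$.

Assumption **(A2)** says that the Hessian of $E^{\rm g}+f$ at $0$ is coercive on $U_h^{\rm g}$, uniformly in $K$. To avoid it, define
$$E^{\rm g}_\kappa(u)=E^{\rm g}(u)+\tfrac\kappa2\|Ju\|_Z^2,\qquad Z=\{\ell\in\mathcal A\cup\mathcal I:\operatorname{dist}(\ell,\mathcal C)\le b\}.$$
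Since $J$ annihilates affine maps, the penalty preserves the patch tests. In the strain error below, $\bar u$ means the smooth interpolant of [1] in $\Omega^c$ and the piecewise affine interpolant elsewhere.

**Theorem 2.** *Assume (A0) and (A1).*

*(a) There are $b,\kappa$ independent of $K$ such that, for $K$ large, $E^{\rm g}_\kappa$ has a strict local minimiser $u_h\in U^{\rm g}_h$ with*
$$\|\nabla u_h-\nabla\bar u\|_{L^2}\le CN^{-5/4},\qquad |E^{\rm g}_\kappa(u_h)-E(\bar u)|\le CN^{-2}.$$

*(b) Under (A2), the same holds for the original scheme, $\kappa=0$.*

*(c) There are $V,f$ satisfying (A1) and (A2) for which the energy error is at least $cN^{-2}$ for all large $K$, with or without the penalty.*

### 2.3 Sources of the methods

Summation rules for lattice energies come from the quasicontinuum literature [9–11]. Geometric meshes with increasing degree are due to Guo and Babuška [12]. Positive rules with few nodes go back to Carathéodory and Tchakaloff. Lemma 5 follows the decay argument of [2]. Proposition 7 adapts to lattices the nested-domain proof of elliptic analyticity of Morrey and Nirenberg [13]. Penalising second differences was proposed in [4], and splitting test functions by scale appears in the stability analysis of [14].

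## 3. Preliminaries

Put $A=\nabla^2V(0)$. We use three standard facts.

**(P1) Lattice stability.** Translating a finitely supported $v$ to infinity in (A1), and then using density, gives $(ADv,Dv)\ge\gamma\|Dv\|^2$ on $\mathcal H$. Hence the symbol $\hat D(k)=(e^{ik\cdot\rho}-1)_\rho$ satisfies $\hat D^*A\hat D\ge c|k|^2$ on $[-\pi,\pi]^d$.

**(P2) Inverse function theorem** (cf. [1, Theorem 5.1]). Let $G$ be a functional on a Hilbert space whose Hessian is $M$-Lipschitz on the unit ball about $v$. Suppose $\delta^2G(v)\ge c_0>0$, and that $\eta=\|\delta G(v)\|$ is sufficiently small in terms of $M$ and $c_0$. Then $G$ has a strict local minimiser $u$ with $\|u-v\|\le C\eta$. By local convexity, $|G(u)-G(v)|\le C\eta^2$.

**(P3) Kernel bound.** Let $\hat a$ be smooth on the torus minus the origin, with $|\nabla^j\hat a(k)|\le C_j|k|^{\nu-j}$ for all $j$, where $\nu\ge0$. Then $|a(\ell)|\le C(1+|\ell|)^{-d-\nu}$. Indeed, by integration by parts, a smooth dyadic piece at $|k|\asymp t$ contributes at most $C_nt^{d+\nu}(1+t|\ell|)^{-n}$. Sum over dyadic $t$.

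Write $(a,b)_w=\sum_\ell w_\ell\, a(\ell)\cdot b(\ell)$ and $\|a\|_w^2=(a,a)_w$. Let $\mathcal P$ be the space of scalar or vector functions that lie in $\mathbb Q_p$ on each cell and vanish outside $\Lambda_{p+1}$.

**Lemma 3.** *The weights exist and can be computed in polynomially many (in $N$) arithmetic operations. Moreover $DU_h\subset\mathcal P$, and*
$$(a,b)_w=(a,b)\qquad\text{for all }a,b\in\mathcal P.\tag{1}$$

*Proof.* Unit weights give an exact rule on any interval. If a positive exact rule has more than $2p+1$ nodes, the vectors $(1,x,\dots,x^{2p})$ at its nodes are linearly dependent. Move the weights along a dependence until one of them first vanishes. This preserves exactness and nonnegativity, and repeating it proves existence.

For the computation, start from a rule for $M$ points. Joining two translates of it, and possibly one further point, gives a rule for $2M$ or $2M+1$ points, which we reduce as above. Thus a rule for $M$ points costs $O(p^4\log M)$ operations, and $\log M=O(p)$ for all our intervals.

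Let $T$ be a cell in $\Lambda_{k+1}\setminus\Lambda_k$ with $k\ge1$, and let $\rho\in\mathcal R\cup\{0\}$. By construction, $T+\rho$ lies in one cube of the grid of side $K_{k-1}$. That cube lies in a single element of level at least $k-1$, or outside $\Lambda_p$. Hence $v(\cdot+\rho)|_T\in\mathbb Q_p$ for $v\in U_h$, and $Dv\in\mathcal P$. Finally, (1) holds because the rule is exact for $\mathbb Q_{2p}$ on each cell. ∎

The weights of a cell sum to its number of sites, which is the energy patch test. For a constant stencil $G$ and $v\in U_h$, (1) gives
$$\sum w\,\nabla V(G)\cdot Dv=\sum\nabla V(G)\cdot Dv=0,$$
$$\sum w\,\nabla^2V(G)[Dv,Dv]=\sum\nabla^2V(G)[Dv,Dv].$$
This proves the first paragraph of Theorem 1. It also shows that subtracting the linear part of $V$ does not change $E_h$. **In §§4–5 we therefore assume $\nabla V(0)=0$.**

Let $\partial_i=D_{e_i}$. For a lattice cube $Q$, let $\Pi_Q$ be the $\ell^2(Q)$-orthogonal projection onto $\mathbb Q_p$.

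**Lemma 4.** *If $Q$ has side $M$ and $1\le n\le p/2$, then*
$$\|a-\Pi_Qa\|_Q\le(M/p)^n\sum_i\|\partial_i^na\|_Q.$$

*Proof.* First take $Q=\{0,\dots,M-1\}$. We may assume $M>p+1$. Let $\omega(x)=(x+1)(M-1-x)$, which vanishes at $-1$ and $M-1$. The form $\sum_Q\omega|\partial a|^2$ is represented on $\ell^2(Q)$ by the symmetric operator
$$La(x)=\omega(x-1)\partial a(x-1)-\omega(x)\partial a(x).$$
We have $Lx^k=k(k+1)x^k+{}$lower-order terms. So the orthogonal polynomial of degree $k$ is an eigenvector with eigenvalue $k(k+1)$.

Write $\varepsilon_p(a,M)$ for the best approximation error. Since $\omega\le M^2/4$,
$$\varepsilon_p(a,M)\le\frac M{2(p+1)}\|\partial a\|_{\{0,\dots,M-2\}}.$$
Applying this to $a$ minus an arbitrary polynomial of degree at most $p$ gives
$$\varepsilon_p(a,M)\le\frac M{2(p+1)}\,\varepsilon_{p-1}(\partial a,M-1).$$
Iterate $n$ times. Each factor is at most $M/p$.

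In $d$ dimensions use $I-\Pi_1\cdots\Pi_d=\sum_i\Pi_1\cdots\Pi_{i-1}(I-\Pi_i)$, where the one-dimensional projections $\Pi_i$ are contractions. ∎

## 4. Analytic regularity of lattice equilibria

We first need the known decay estimate in a uniform form.

**Lemma 5.** *Let $u\in\mathcal H$ and $g=Du$ satisfy $(Ag+\sigma,D\phi)=0$ for all finitely supported $\phi$. Suppose that $\|g\|+\|\sigma\|_{\ell^1}\le M$, and that $|\sigma|\le M|g|^2$ for $|\ell|\ge R_1\ge1$. If $\|g\|_{\{|\ell|\ge R_1\}}$ is sufficiently small in terms of $A$ and $M$, then*
$$|g(\ell)|\le C(A,M,R_1)(1+|\ell|)^{-d}.$$

*Proof.* Almost everywhere, $\hat g(k)$ lies in the range of $\hat D(k)$ and $\hat D^*(A\hat g+\hat\sigma)=0$. Hence $g=-\mathcal K*\sigma$, where $\hat{\mathcal K}=\hat D(\hat D^*A\hat D)^{-1}\hat D^*$. By (P1) and (P3), convolution with $\mathcal K$ is bounded on $\ell^2$, and $|\mathcal K(\ell)|\le C(1+|\ell|)^{-d}$.

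Let $\mu(R)=\sup_{|\ell|\ge R}|g(\ell)|$. For $R\ge2R_1$, split $\sigma$ at radius $R/2$. Use the kernel bound on the inner part and the $\ell^2$ bound on the outer part:
$$\mu(R)\le CMR^{-d}+CM\|g\|_{\{|\ell|\ge R_1\}}\,\mu(R/2)\le CMR^{-d}+2^{-d-1}\mu(R/2).$$
Induction over dyadic ranges of $R$ now bounds $R^d\mu(R)$. ∎

For the rest of this section fix $R\ge1$ and put $X(t)=\{\ell:|\ell|>R/2+t\}$.

**Lemma 6.** *Let $a\ge0$ and $\delta\ge6s$. Suppose $v,z\in\ell^2$ satisfy $(ADv+z,D\phi)=0$ for all $\phi\in\ell^2$ supported in $X(a+2s)$. Then*
$$\|Dv\|_{X(a+\delta)}\le C\big(\delta^{-1}\|v\|_{X(a)}+\|z\|_{X(a)}\big).$$

*Proof.* Choose $0\le\zeta\le1$, supported in $X(a+2s)$, equal to $1$ on $X(a+\delta-s)$, and with Lipschitz constant at most $2/\delta$. Put
$$y=\zeta v,\qquad(\Gamma v)_\rho=(D_\rho\zeta)\,v(\cdot+\rho),\qquad(\Gamma'v)_\rho=(D_\rho\zeta)^2\,v(\cdot+\rho).$$
Then $\zeta Dv=Dy-\Gamma v$ and $D(\zeta y)=\zeta(Dy+\Gamma v)+\Gamma'v$. Testing with $\zeta y$ gives
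$$(ADy,Dy)=(A\Gamma v,\Gamma v)-(ADv,\Gamma'v)-(z,D(\zeta y)).$$
All terms involve $v$ and $z$ only on $X(a)$. With $\xi=\delta^{-1}\|v\|_{X(a)}$, (P1) and the boundedness of $D$ on $\ell^2$ give
$$\gamma\|Dy\|^2\le C\xi^2+\|z\|_{X(a)}(\|Dy\|+C\xi).$$
Since $Dy=Dv$ on $X(a+\delta)$, the claim follows. ∎

**Proposition 7.** *Let $\Psi\in C^3$ be analytic near $0$, with $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $\nabla^2\Psi(0)=A$. There are $\varepsilon_0,C>0$ and $B\ge2$, independent of $R$, with the following property. Suppose $g=Du\in\ell^2$ satisfies $(\nabla\Psi(g),D\phi)=0$ for all $\phi$ with finite support in $X(s)$, and that $\varepsilon:=\|g\|_{X(0)}\le\varepsilon_0$. Then, for all $i$ and $0\le n<R/4$,*
$$\|\partial_i^ng\|_{\{|\ell|\ge R\}}+\|\partial_i^n[\nabla\Psi(g)]\|_{\{|\ell|\ge R\}}\le C\varepsilon\,(Bn/R)^n,$$
$$\|\partial_i^n[\Psi(g)]\|_{\{|\ell|\ge R\}}\le C\varepsilon^2(Bn/R)^n.$$

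*Proof.* Fix $i$ and $n$, write $\partial=\partial_i$, and define
$$[a]_j=\frac1{j!}\sup_{0<t\le R}t^j\|\partial^ja\|_{X(t+j)},\qquad\langle a\rangle_\tau=\sum_{j=0}^n\tau^j[a]_j .$$
These are continuous seminorms on $\ell^2(X(0))$, and $[g]_0=\varepsilon$. We may assume $\varepsilon>0$. All constants below are independent of $j$, $n$ and $R$.

*Step 1: products.* The discrete Leibniz rule is
$$\partial^j(ab)(\ell)=\sum_{k=0}^j\binom jk\,\partial^ka(\ell)\;\partial^{j-k}b(\ell+ke_i).$$
If $\ell\in X(t+j)$, then $\ell\in X(t+k)$ and $\ell+ke_i\in X(t+j-k)$. Since $\|ab\|\le\|a\|\|b\|$ on $\ell^2$, we get $[ab]_j\le\sum_k[a]_k[b]_{j-k}$. Hence $\langle ab\rangle_\tau\le\langle a\rangle_\tau\langle b\rangle_\tau$.

Put $\sigma=\nabla\Psi(g)-Ag$. Estimating power series term by term, we find $\rho_0>0$ such that
$$\langle g\rangle_\tau\le\rho_0\quad\Longrightarrow\quad\langle\sigma\rangle_\tau+\langle\Psi(g)\rangle_\tau\le C\langle g\rangle_\tau^2.\tag{2}$$

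*Step 2: a recursion.* We claim that
$$[g]_j\le C\big([g]_{j-1}+[\sigma]_j\big)\qquad(j\ge1).\tag{3}$$
Fix $t\in(0,R]$. Put $\delta=t/(j+1)$ and $t'=t-\delta$, so that $(t/t')^j\le e$.

If $\delta<6s$, then $t\le12sj$, and
$$\frac{t^j}{j!}\|\partial^jg\|_{X(t+j)}\le\frac{2t^j}{j!}\|\partial^{j-1}g\|_{X(t+j-1)}\le24s\,[g]_{j-1}.$$

If $\delta\ge6s$, apply Lemma 6 with $v=\partial^ju$, $z=\partial^j\sigma$ and $a=t'+j$. Its hypothesis follows by testing the equation with $(\partial^*)^j\phi$ and using density. Because $e_i\in\mathcal R$, we have $|v|\le|\partial^{j-1}g|$. Therefore
$$\frac{t^j}{j!}\|\partial^jg\|_{X(t+j)}\le C\frac{t^j}{j!}\Big(\frac{j+1}t\,\frac{(j-1)!}{t'^{\,j-1}}[g]_{j-1}+\frac{j!}{t'^{\,j}}[\sigma]_j\Big)\le2eC\big([g]_{j-1}+[\sigma]_j\big).$$
This proves (3).

*Step 3: continuation in $\tau$.* By (2) and (3),
$$\langle g\rangle_\tau\le\varepsilon+C_1\tau\langle g\rangle_\tau+C_1\langle g\rangle_\tau^2\qquad\text{whenever }\langle g\rangle_\tau\le\rho_0.$$
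Take $\tau_0=1/(4C_1)$ and $3\varepsilon_0=\min(\rho_0,\tau_0)$. For $\tau\le\tau_0$, the bound $\langle g\rangle_\tau\le3\varepsilon$ then implies $\langle g\rangle_\tau\le2\varepsilon$. Since $\langle g\rangle_\tau$ is continuous in $\tau$ and equals $\varepsilon$ at $0$, we conclude that $\langle g\rangle_{\tau_0}\le2\varepsilon$.

By (2), also $\langle\nabla\Psi(g)\rangle_{\tau_0}\le C\varepsilon$ and $\langle\Psi(g)\rangle_{\tau_0}\le C\varepsilon^2$. Keep the term $j=n$ and take $t=R/4$. Since $X(t+n)\supset\{|\ell|\ge R\}$ and $n!\le n^n$, the result follows with $B=\max(2,4/\tau_0)$. ∎

## 5. Proof of Theorem 1

In case (a) put $\Psi=V$. In case (b) let $\Psi$ be the Taylor polynomial of $V$ at $0$ of degree $r$, so that
$$|\nabla^j(V-\Psi)(g)|=o(|g|^{r-j})\quad\text{as }g\to0,\qquad j=0,1,2.\tag{4}$$
We use three symbols for quantities that may change from line to line:

* $\theta$ is a quantity bounded by $Ce^{-cp}$. In particular, $p\theta$ is again of this form.
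* $\eta$ is $o(K^{d(3/2-r)})$ in case (b) and zero in case (a).
* $\eta'$ is $o(K^{d(1-r)})$ in case (b) and zero in case (a). Note that $\eta^2\le\eta'$.

It suffices to bound the strain error by $\theta+\eta$ and the energy error by $\theta+\eta'$.

The weights of each element sum to its number of sites. Summing over levels gives
$$\sum_{|\ell|>K/2}(1+w_\ell)|\ell|^{-\alpha}\le C_\alpha K^{d-\alpha}\qquad(\alpha>d).\tag{5}$$

**Step 1: an equilibrium with an analytic far field.** Write $f$ as a function of finitely many values of $Du$. The equation for $\bar u$ then has the form in Lemma 5, with $\sigma=\nabla V(D\bar u)-AD\bar u$ outside a fixed finite set. Hence $|D\bar u(\ell)|\le C(1+|\ell|)^{-d}$.

Let $V_\ell=V$ for $|\ell|\le K/2$ and $V_\ell=\Psi$ otherwise. Put $\tilde E(u)=\sum_\ell V_\ell(Du(\ell))-f(u)$. By (4) and (5),
$$\|\delta\tilde E(\bar u)\|\le\eta,\qquad|\tilde E(\bar u)-E(\bar u)|\le\eta',\qquad\delta^2\tilde E(\bar u)\ge\gamma-o(1).$$
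Since $\|\cdot\|_{\ell^\infty}\le\|\cdot\|$, the Hessian of $\tilde E$ is Lipschitz on bounded sets, uniformly in $K$. By (P2), $\tilde E$ has a critical point $u$ with
$$\|Du-D\bar u\|\le\eta,\qquad|\tilde E(u)-E(\bar u)|\le\eta'.\tag{6}$$
In case (a), $u=\bar u$.

Put $g=Du$ and $S(\ell)=\nabla V_\ell(g(\ell))$. By (6), Lemma 5 applies to $u$ with $M$ and $R_1$ independent of large $K$. After adding a constant to $u$,
$$|g(\ell)|\le C(1+|\ell|)^{-d},\qquad|u(\ell)|\le C(1+|\ell|)^{1-d}.\tag{7}$$
The second bound follows by summing the oscillations of $u$ over dyadic shells, which are connected because $d\ge2$.

**Step 2: approximation.** Let $Q$ be an element of side $R=K_k$, so that $Q\subset\{|\ell|\ge R\}$. For $K$ large, Proposition 7 applies with $\varepsilon\le CR^{-d/2}$.

Take $n=\lfloor p/(eB)\rfloor$. For $K$ large, $1\le n<K/4$ and $n+1\le p/2$. Also $(Bn/p)^n\le e^{-n}\le\theta$. Apply Lemma 4, with $n+1$ in place of $n$ in the case of $u$. This gives
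$$\begin{gathered}\|g-\Pi_Qg\|_Q+\|S-\Pi_QS\|_Q\le R^{-d/2}\theta,\\ \|\Psi(g)-\Pi_Q\Psi(g)\|_Q\le R^{-d}\theta,\qquad\|u-\Pi_Qu\|_Q\le R^{1-d/2}\theta\le\theta.\end{gathered}\tag{8}$$

For $a\in\{g,S\}$ define $\Pi a\in\mathcal P$ to be $a$ on $\Lambda_1$, $\Pi_Qa$ on the elements of levels $1,\dots,p$, and zero elsewhere. For every function $b$ we have $\sum_Qw|b|^2\le R^d\|b\|_Q^2$. There are $O(p)$ elements, and by (7) the tail outside $\Lambda_{p+1}$ has norm $O(K_p^{-d/2})$. Hence
$$\|a-\Pi a\|+\|a-\Pi a\|_w\le\theta\qquad(a=g,\ S).\tag{9}$$

Define $v_*\in U_h$ to be $u$ on $\Lambda_0$ and $\Pi_Qu$ on the elements of level less than $p$. Put $g_*=Dv_*$. By (7),
$$\|D(u\mathbf 1_{\mathbb Z^d\setminus\Lambda_p})\|^2\le CK_p^{-d}+CK_p^{d-1}K_p^{2-2d}\le C2^{-p}.$$
Together with (8) and the boundedness of $D$, this gives $\|g-g_*\|\le\theta$. Since $\Pi g-g_*\in\mathcal P$, (1) and (9) also give
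$$\|g-g_*\|_w\le\|g-\Pi g\|_w+\|\Pi g-g_*\|\le\theta.\tag{10}$$

**Step 3: consistency.** Let $\phi\in U_h$. For $K$ large, $v_*=u$ on the defect core, so $\delta f(v_*)[\phi]=\delta f(u)[\phi]=(S,D\phi)$. Using (1) for the pair $\Pi S$, $D\phi$, we obtain
$$\begin{aligned}\delta E_h(v_*)[\phi]={}&(\nabla V(g_*)-\nabla V(g),D\phi)_w+(\nabla V(g)-S,D\phi)_w\\&+(S-\Pi S,D\phi)_w-(S-\Pi S,D\phi).\end{aligned}$$
By (4), (5) and (7), $\|\nabla V(g)-S\|_w\le\eta$. The weights are nonnegative and $\|D\phi\|_w=\|D\phi\|$. So the Cauchy–Schwarz inequality, (9) and (10) give
$$|\delta E_h(v_*)[\phi]|\le(\theta+\eta)\|D\phi\|.$$

**Step 4: stability.** By (1),
$$\big(\delta^2E_h(v_*)-\delta^2E(v_*)\big)[\phi,\phi]=\sum_{\ell\notin\Lambda_1}(w_\ell-1)\big(\nabla^2V(g_*)-A\big)[D\phi,D\phi].$$
The right side has modulus at most $2\sup_{\ell\notin\Lambda_1}|\nabla^2V(g_*(\ell))-A|\,\|D\phi\|^2=o(1)\|D\phi\|^2$. Since $v_*\to\bar u$ in $\mathcal H$, it follows that $\delta^2E_h(v_*)\ge\gamma-o(1)$.

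The identity $\|D\phi\|_w=\|D\phi\|$ also shows that $\delta^2E_h$ is uniformly Lipschitz on bounded sets. By (P2) there is a strict local minimiser $u_h$ with
$$\|Du_h-g_*\|\le\theta+\eta,\qquad|E_h(u_h)-E_h(v_*)|\le\theta+\eta'.$$
Its stability constant is at least $\gamma-o(1)$. With (6) and $\|g-g_*\|\le\theta$, this proves the strain estimates.

**Step 5: energy.** We have
$$E_h(v_*)-\tilde E(u)=\sum w\,[V(g_*)-V(g)]+\sum w\,[V(g)-V_\ell(g)]+\sum_{\ell\notin\Lambda_1}(w-1)\Psi(g).$$

* The first sum is at most $C(\|g\|_w+\|g_*\|_w)\|g-g_*\|_w\le\theta$ in modulus, by (1) and (10).
* The second is at most $\eta'$, by (4), (5) and (7).
* In the third, on each element $Q$ we may subtract $\Pi_Q\Psi(g)$, which is summed exactly. By (8), $Q$ then contributes at most $2R^d\cdot R^{-d}\theta$. The sites outside $\Lambda_{p+1}$ contribute $O(K_p^{-d})$.

Together with (6) and Step 4, this proves the energy estimates. ∎

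## 6. Proof of Theorem 2

Let
$$M_K=\max_{1\le j\le3}\ \sup_{|\ell|\ge K/2}|\ell|^{1+j}|D^j\bar u(\ell)|.$$
We quote the following from [1, §§3, 5–7]. Only (F3) uses (A2).

* **(F1)** $M_K$ is bounded. There is a $C^{2,1}$ nodal interpolant $\tilde u$ of $\bar u$ with $|\nabla^j\tilde u(x)|\le CM_K|x|^{-1-j}$ for $|x|\ge3K/4$ and $1\le j\le3$. Here $C$ is universal.
* **(F2)** Let $v\in U_h^{\rm g}$ be the nodal interpolant of $\mu\,(\tilde u-a)$. Here $\mu$ is a smooth cutoff from $1$ on $|x|\le R/2$ to $0$ on $|x|\ge R$, and $a$ is the mean of $\tilde u$ on the annulus between. Then $|\nabla v|\le C(1+|x|)^{-2}$ and
$$\|\nabla v-\nabla\tilde u\|_{L^2(\Omega^c)}+\|\delta E^{\rm g}(v)\|_{(U_h^{\rm g})^*}\le CK^{-5/2}.$$
The Hessian of $E^{\rm g}$ is uniformly Lipschitz on bounded sets.
* **(F3)** Under (A2), $\delta^2E^{\rm g}(v)$ is uniformly coercive for $K$ large.

Note that $Dv=D\bar u$ on $\mathcal A\cup\mathcal I$.

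We may again assume $\nabla V(0)=0$. Indeed, by the divergence theorem, the contribution of the linear part of $V$ to $E^{\rm g}(\phi)$ depends only on the values of $\phi$ at sites within distance $1$ of $\mathcal A\cup\mathcal I$. By the force patch test [3], it vanishes for finitely supported lattice functions. It therefore vanishes on $U^{\rm g}_h$.

### 6.1 Stability without (A2)

**Lemma 8.** *There are $b,\kappa,c>0$ such that $\delta^2E^{\rm g}_\kappa(v)[\phi,\phi]\ge c\|\nabla\phi\|_{L^2}^2$ on $U_h^{\rm g}$ for all large $K$.*

*Proof.* Let $H$ be the Hessian of $E^{\rm g}+f$ at $0$, and put
$$P[\phi,\psi]=\sum_{|\ell|\le K/2}\big(\nabla^2V(D\bar u)-A\big)[D\phi,D\psi]-\delta^2f(\bar u)[\phi,\psi].$$
By the decay of $\nabla v$ and $D\bar u$, in operator norm,
$$\delta^2E^{\rm g}(v)=H+P+o(1),\qquad\delta^2E(\bar u)=(AD\,\cdot,D\,\cdot)+P+o(1).$$
Since $D\bar u\in\ell^2$,
$$|P[\phi,\psi]|\le C\sup_{|\ell|\le K/2}|D\phi(\ell)|\;\|\nabla\psi\|_{L^2}.\tag{11}$$

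Fix a small $\epsilon>0$. Put $\lambda_*=\epsilon^{-1}e^{1/\epsilon^2}$ and $b=\lambda_*^2+4$. The constants below are independent of $\epsilon$. Let $\|\nabla\phi\|_{L^2}=1$ and write $\omega=\|J\phi\|_Z$.

*Choice of a scale.* Define a lattice function $\phi^\flat$ to equal $\phi(\ell)$ at sites within distance $1$ of $\mathcal A\cup\mathcal I$, and the mean of $\phi$ over $\Omega_\ell$ elsewhere. Each site of the first kind is a vertex of a lattice triangle on which $\phi$ is affine. Local Poincaré inequalities therefore give $\|D\phi^\flat\|\le C$.

Split $\phi^\flat=\phi_{\rm lo}+\phi_{\rm hi}$ by a sharp Fourier cutoff at $|k|=1/\lambda$. The symbol of $J$ is $O(|k|^2)$, so Plancherel's and Fubini's theorems give
$$\int_1^\infty\big(\lambda^{-2}\|\phi_{\rm hi}\|^2+\lambda^2\|J\phi_{\rm lo}\|^2\big)\frac{d\lambda}\lambda\le C\int|k|^2|\hat\phi^\flat|^2\,dk\le C.$$
The interval $[1/\epsilon,\lambda_*]$ has logarithmic length $\epsilon^{-2}$. Hence it contains a $\lambda$ with
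$$\|\phi_{\rm hi}\|\le C\epsilon\lambda,\qquad\|J\phi_{\rm lo}\|\le C\epsilon/\lambda.$$
The Cauchy–Schwarz inequality on $\{|k|\le1/\lambda\}$ also gives $\|D\phi_{\rm lo}\|_{\ell^\infty}\le C/\lambda\le C\epsilon$.

*Splitting.* Let
$$\chi(\ell)=\min\{1,\lambda_*^{-2}(\operatorname{dist}(\ell,\mathcal C)-4)_+\},\qquad y=\chi\phi_{\rm hi},\qquad z=\phi-y.$$
By (A0), $y$ vanishes at sites within distance $3$ of $\mathcal I\cup\mathcal C$. So its piecewise affine interpolant lies in $U_h^{\rm g}$. We have $\|y\|\le C\epsilon\lambda$ and $\|\nabla y\|_{L^2}+\|\nabla z\|_{L^2}\le C$.

On $\mathcal A\cup\mathcal I$, the function $Jz$ equals $(1-\chi)J\phi+\chi J\phi_{\rm lo}$ plus a commutator of norm at most $C\lambda_*^{-2}\|\phi_{\rm hi}\|$. Hence
$$\|Jz\|_{\mathcal A\cup\mathcal I}\le\omega+C\epsilon/\lambda.\tag{12}$$
Note that $Jz(\ell)=0$ exactly when $z$ is affine on the hexagon about $\ell$. We now estimate three terms.

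(i) For $K$ large, $Dz=D\phi_{\rm lo}$ on $|\ell|\le K/2$. By (11), $P[\phi,\phi]=P[y,y]+O(\epsilon)$. Since $H[y,y]=(ADy,Dy)$, (A1) gives
$$H[y,y]+P[\phi,\phi]\ge c\|\nabla y\|_{L^2}^2-C\epsilon.$$

(ii) We have $H[z,y]=(D^*ADz,y)$. If $Jz$ vanishes at $\ell$ and its six neighbours, then $z$ is affine on the union of their hexagons, and $D^*ADz(\ell)=0$. By finite-dimensionality, $|D^*ADz(\ell)|\le C\sum_{|\ell'-\ell|\le1}|Jz(\ell')|$. Thus (12) gives
$$|H[z,y]|\le C\epsilon\lambda\,(\omega+\epsilon/\lambda).$$

(iii) Let $H^c[z,z]=\int_{\mathbb R^2}\nabla^2W(0)[\nabla z,\nabla z]\,dx$. Letting $k\to0$ in (P1) gives the Legendre–Hadamard condition, so $H^c[z,z]\ge c\|\nabla z\|_{L^2}^2$.

The difference $(H-H^c)[z,z]$ is a sum over $\ell\in\mathcal A\cup\mathcal I$ of quadratic forms in $Dz(\ell)$, namely the site term minus the integral over $\Omega_\ell$. There are finitely many such forms, and each vanishes when $Jz(\ell)=0$. Each is therefore bounded by $C|Dz(\ell)||Jz(\ell)|$. By (12),
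$$H[z,z]\ge c\|\nabla z\|_{L^2}^2-C(\omega+\epsilon).$$

Combining (i)–(iii) with $\|\nabla y\|_{L^2}^2+\|\nabla z\|_{L^2}^2\ge\frac12$ yields
$$\delta^2E^{\rm g}_\kappa(v)[\phi,\phi]\ge\frac c2-C\epsilon-C\lambda_*\omega+\kappa\omega^2-o(1)\ge\frac c2-C\epsilon-\frac{C^2\lambda_*^2}{4\kappa}-o(1).$$
Choose $\epsilon$ small, then $\kappa$ large, then $K$ large. ∎

### 6.2 The energy error

For fixed $b$ we have $\#Z\le CK$, so (F1) gives $\|Jv\|_Z\le CK^{-5/2}$. At $v$, the penalty thus adds $O(K^{-5/2})$ to the residual and $O(K^{-5})$ to the energy.

Apply (P2), using Lemma 8 in case (a) and (F3) in case (b). This gives $u_h$, the strain estimate, and
$$E^{\rm g}_\kappa(u_h)-E(\bar u)=\Delta(V)+O(K^{-5}).\tag{13}$$
Here $\Delta(V)=E^{\rm g}(v)-E(\bar u)$, that is,
$$\begin{aligned}\Delta(V)={}&\sum_{\mathcal I}\big[V(\tilde D\bar u)-V(D\bar u)\big]+\int_{\Omega^c}\big[W(\nabla v)-W(\nabla\tilde u)\big]\\&+\sum_{\ell\in\mathcal C}\Big[\int_{\Omega_\ell}W(\nabla\tilde u)-V(D\bar u(\ell))\Big].\end{aligned}$$
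With $\bar u$ and $v$ held fixed, $\Delta$ is linear in the potential. The next lemma completes the proof of (a) and (b).

**Lemma 9.** *For every point-symmetric $V'\in C^2$ with $V'(0)=0$, $\nabla V'(0)=0$ and bounded Hessian,*
$$|\Delta(V')|\le C_0\|\nabla^2V'\|_\infty M_K^2K^{-4}+O(K^{-5}),$$
*where $C_0$ depends only on the geometric constants of §2.2.*

*Proof.* Normalise $\|\nabla^2V'\|_\infty=1$ and drop the prime. Then $|\nabla V(g)|\le|g|$.

*First term.* Each of the $O(K)$ summands is at most $C|D\bar u||J\bar u|\le CM_K^2K^{-5}$.

*Second term.* Put $\xi=\nabla v-\nabla\tilde u$. The integrand is at most $C(|\nabla\tilde u||\xi|+|\xi|^2)$. By (F1) and (F2), the term $|\xi|^2$ and the region $|x|>R/3$ contribute $O(K^{-5})$.

Since $h(x)=o(|x|)$, the cutoff equals $1$ on every element meeting $|x|\le R/3$. There are $O(K)$ elements meeting $\Omega^c$ that are affine or share an edge with an affine element. They have unit size, and $|\xi|\le CM_KK^{-3}$ on them. They contribute at most $CM_K^2K^{-4}$.

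On the remaining elements $v$ is the quadratic interpolant of $\tilde u-a$, so $|\xi|\le CM_Kh^2|x|^{-4}$. They contribute at most
$$CM_K^2\int_{K/2}^\infty(t/K)^{2\beta}t^{-5}\,dt\le CM_K^2K^{-4}.$$

*Third term.* Put $G_j=\nabla\tilde u(\ell)a_j$ and $G'_j=\frac12\nabla^2\tilde u(\ell)[a_j,a_j]$. On $\Omega_\ell$, the second derivatives of $W(\nabla\tilde u)$ are bounded by
$$C\big(|\nabla\tilde u||\nabla^3\tilde u|+|\nabla^2\tilde u|^2\big)\le CM_K^2|\ell|^{-6}.$$
The cell is symmetric about $\ell$, so $\int_{\Omega_\ell}W(\nabla\tilde u)=V(G)+O(M_K^2|\ell|^{-6})$.

By Taylor's theorem, $D\bar u(\ell)=G+G'+O(M_K|\ell|^{-4})$. Point symmetry gives $V(G+tG')=V(G-tG')$, hence $\nabla V(G)\cdot G'=0$. Since $|\nabla V(G)|\le CM_K|\ell|^{-2}$, we get $V(D\bar u(\ell))=V(G)+O(M_K^2|\ell|^{-6})$. Summing over $|\ell|\ge K$ finishes the proof. ∎

### 6.3 Optimality

Take $m=1$, $f(u)=u(a_1)-u(0)$, and $V=V_0+\vartheta V_1$ with $\vartheta\ge0$, where
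$$V_0(g)=\tfrac12\sum_jg_j^2,\qquad V_1(g)=\tfrac12(g_1+g_4)^2.$$
The energy is quadratic and coercive, so it has a unique minimiser $\bar u$, and (A1) holds.

The G23 Hessian controls $\|\nabla\phi\|_{L^2(\Omega^c)}^2$ and the squared differences along all bonds within $\mathcal A\cup\mathcal I$. A lattice triangle meeting $\mathcal A\cup\mathcal I$ either has all its vertices there or has at least a third of its area in $\Omega^c$. Hence (A2) holds.

In Fourier variables,
$$\hat{\bar u}(k)=\frac{e^{-ik\cdot a_1}-1}{\sum_j|e^{ik\cdot a_j}-1|^2+\vartheta|e^{ik\cdot a_1}-1|^4}.$$
The denominator is $3|k|^2+O(|k|^4)$. With $a_1=(1,0)$, the leading homogeneous part of $\hat{\bar u}$ is $-ik_1/(3|k|^2)$. It corresponds to $U(x)=c_1x_1/|x|^2$, where $c_1\ne0$ does not depend on $\vartheta$.

From the symbol of an $n$th difference of $\bar u$, subtract its leading homogeneous part times a smooth cutoff equal to $1$ near $0$. The remainder satisfies (P3) with $\nu=n$. The cutoff changes the inverse transform of the homogeneous part only by a function that decays rapidly at infinity. Therefore, for $n\ge1$,
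$$D_{j_1}\cdots D_{j_n}\bar u(\ell)=\nabla^nU(\ell)[a_{j_1},\dots,a_{j_n}]+O_\vartheta(|\ell|^{-2-n}).\tag{14}$$
Thus $\limsup_KM_K$ is bounded independently of $\vartheta$. By Lemma 9,
$$|\Delta(V_0)|\le(C_*+o(1))K^{-4},$$
with $C_*$ independent of $\vartheta$.

The Cauchy–Born density of $V_1$ is zero. Both $V_1(D\bar u)$ and $V_1(\tilde D\bar u)$ are squares of combinations of second differences, so the interface sum in $\Delta(V_1)$ is $O(K^{-5})$. The set $\mathcal C$ contains all sites with $|\ell|\ge CK$, and $U_{x_1x_1}$ is a nonzero homogeneous function of degree $-3$. By (14),
$$\Delta(V_1)=-\tfrac12\sum_{\ell\in\mathcal C}|U_{x_1x_1}(\ell)|^2+O_\vartheta(K^{-5})\le-(c_*-o(1))K^{-4},$$
with $c_*>0$ independent of $\vartheta$.

Fix $\vartheta>(C_*+1)/c_*$. Then (13) gives $E^{\rm g}_\kappa(u_h)-E(\bar u)\le-K^{-4}$ for all large $K$. Since $N\asymp K^2$, this proves (c). ∎
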